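\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\W}{\mathcal W}
\newcommand{\Cp}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\ud}{\mathrm d}
\newcommand{\dX}{\mathrm d_{\X}}
\newcommand{\ee}{\mathsf E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Necessary and sufficient conditions for the Lipschitz continuity of posterior distributions, uniformly in the sample size}}
\author{Claude}
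\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bayesian procedure is well-posed when the posterior distribution is a Lipschitz function of the data. Asymptotic statistics needs a Lipschitz constant that does not grow with the sample size $n$, and so far only sufficient conditions for this have been available.

We characterize this property for regular statistical models on a convex body $\Theta\subset\R^d$, with no concavity assumption on the log-likelihood. Let $1\le p<\infty$ and let $q$ be the conjugate exponent. The posterior is Lipschitz in the Wasserstein distance $\W_p$, uniformly in $n$, if and only if the maximum likelihood estimator is Lipschitz and the prior is a doubling measure that supports a $q$-Poincar\'e inequality. For $p=1$ the condition on the prior reduces to doubling. Necessity holds for every prior with support $\Theta$. For sufficiency we ask that the prior be comparable to Lebesgue measure near $\partial\Theta$.

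It follows that the bound on posterior Poincar\'e constants assumed in earlier work is necessary. For $p=2$ we also prove this on the whole of $\R^d$, with dimension-free constants. We apply the results to shrinkage and non-local priors, nonlinear inverse problems and posterior consistency.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the problem and contributions}

Let $\pi$ be a prior probability measure on a parameter set $\Theta\subset\R^d$. Let $x$ be a summary of $n$ observations, such as their empirical measure, taking values in a metric space $(\X,\dX)$. If $\Phi(x,\theta)$ denotes the negative log-likelihood per observation, the posterior is the probability kernel
\begin{equation}\label{post}
\pi_n(\ud\theta|x)=\frac{e^{-n\Phi(x,\theta)}\,\pi(\ud\theta)}{\int_\Theta e^{-n\Phi(x,\tau)}\,\pi(\ud\tau)} .
\end{equation}
In an inverse problem, $n^{-1/2}$ is the noise level. We ask for which models and priors there is a constant $L$ such that
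\begin{equation}\label{main}
\W_p\big(\pi_n(\cdot|x),\pi_n(\cdot|x')\big)\le L\,\dX(x,x')\qquad\forall\,x,x'\in\X,\quad\forall\,n\ge1,
\end{equation}
where $\W_p$ is the $p$-Wasserstein distance.

Dolera and Mainini \cite{DM} bounded the Lipschitz constant of a dominated kernel by the product of a Poincar\'e constant and a Fisher information. For the kernel \eqref{post}, their bound gives \eqref{main} with $p=2$ whenever the posterior Poincar\'e constants are $O(n^{-1/2})$, uniformly in the data. They verify this for strongly log-concave exponential models. For general models it remains a hypothesis, on which their approach to posterior consistency rests \cite[Section 3.3]{DM}.

Our main result, Theorem \ref{th:main}, gives a necessary and sufficient condition. The condition splits into a part that involves only the model and a part that involves only the prior:
\begin{quote}
\emph{The estimate \eqref{main} holds if and only if the maximum likelihood estimator is Lipschitz and the prior is $q$-admissible, where $1/p+1/q=1$.}
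\end{quote}
The word ``admissible'' is used as in nonlinear potential theory \cite{HKM}, not as in decision theory. It means that the measure is doubling and supports a $q$-Poincar\'e inequality on balls. The ``only if'' part holds for every prior with support $\Theta$, and the ``if'' part for priors that are regular near $\partial\Theta$.

The theorem has several consequences. The Poincar\'e hypothesis of \cite{DM} is equivalent to \eqref{main} with $p=2$. For $p>1$, the estimate \eqref{main} forces the prior to have a density, and it improves by itself to a larger exponent. For $p=1$, some singular priors are allowed. In dimension one the condition on the prior is exactly Muckenhoupt's condition $A_q$.

Theorem \ref{th:main} concerns a compact parameter set, and its constants depend on the dimension. Theorem \ref{th:free} complements it. It shows that on the whole of $\R^d$ the $\W_2$-Lipschitz constants and the posterior Poincar\'e constants control each other, with no dependence on the dimension.

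\subsection{Earlier work and origin of the methods}

Bayesian well-posedness was formulated by Stuart \cite{St} and developed in \cite{La,Sp}, among others. These works treat a fixed likelihood, and the general bounds deteriorate as the posterior concentrates; see also \cite{CL}. Stability estimates with a controlled dependence on $n$ are the basis of the Wasserstein approach to posterior contraction in \cite{DM,DFM,DFG}. To our knowledge, no necessary and sufficient condition for \eqref{main} was known, even for the Gaussian location model.

Admissible measures come from the theory of degenerate elliptic equations \cite{FKS,HKM} and from analysis on metric spaces \cite{HK,BB}. We use the structure theorems of \cite{BBK,Ch,DR,DMR,KZ} only in Section \ref{sec:priors}.

Several of our tools adapt known ideas.
\begin{itemize}
\item[a)] The passage between Wasserstein estimates and gradient estimates follows \cite{AGS,DM,Ku}. That gradient estimates for a heat semigroup imply Poincar\'e inequalities is classical; see for instance \cite{DrMe}. Telescoping over scales and truncation are standard devices \cite{HK}.
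\item[b)] The decomposition of a variance along a martingale of posteriors is the idea behind stochastic localization \cite{El,CE}. Li and Zadik \cite{LZ} recently characterized functional inequalities for log-concave measures through Bayes risks in the Gaussian model.
\item[c)] Condition \eqref{eb} below is an error bound in the sense of Luo and Tseng \cite{LT}, a relative of the Polyak--\L ojasiewicz inequality. Chewi and Stromme \cite{CS} linked that inequality to functional inequalities for smooth Gibbs measures at low temperature. Lemma \ref{lem:absorb} is a substitute, for rough priors, of the Lyapunov method of \cite{BBCG}. Lemma \ref{lem:flat} is a two-scale argument in the spirit of \cite{GOVW}.
\end{itemize}

\section{Main results}

\subsection{Characterization of the uniform Lipschitz estimate in $\W_p$}

Throughout, $\nabla$ is the gradient in $\theta$ unless a subscript says otherwise. The space $C^k(\Theta)$ consists of the restrictions of functions in $C^k(\R^d)$.

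\begin{assumptions}\label{ass}
The set $\Theta\subset\R^d$ is compact and convex, with nonempty interior $\Theta^\circ$, and $\operatorname{supp}\pi=\Theta$. The set $\X$ is a convex subset of a vector space, endowed with a distance $\dX$, and $\Phi:\X\times\Theta\to\R$ is affine in $x$. There are constants $\alpha,\beta>0$ and a map $\Theta\ni\eta\mapsto x_\eta\in\X$ with the following properties.
\begin{itemize}
\item[(A1)] $\Phi(x,\cdot)\in C^2(\Theta)$, $|\nabla\Phi|\le\beta$, $\|\nabla^2\Phi\|\le\beta$, and $|\nabla\Phi(x,\theta)-\nabla\Phi(x',\theta)|\le\beta\,\dX(x,x')$.
\item[(A2)] The function $K(\eta,\theta):=\Phi(x_\eta,\theta)-\Phi(x_\eta,\eta)$ belongs to $C^3(\Theta\times\Theta)$, and $K(\eta,\theta)\ge\alpha|\theta-\eta|^2$.
\item[(A3)] $\dX(x_\eta,x_{\eta'})\le\beta|\eta-\eta'|$, and for $x,y,y'\in\X$ and $\eps\in[0,1]$,
\[
\dX\big((1-\eps)x+\eps y,\,(1-\eps)x+\eps y'\big)\le\sqrt\eps\;\dX(y,y').
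\]
\end{itemize}
\end{assumptions}

The point $x_\eta$ is the noiseless datum generated by the parameter $\eta$, and $K$ is the Kullback--Leibler divergence. So (A2) expresses identifiability and nonsingularity of the Fisher information. The second inequality in (A3) holds for every norm, and for $\W_1$ and $\W_2$.

We say that \emph{the maximum likelihood estimator (MLE) is Lipschitz} if, for every $x\in\X$, the function $\Phi(x,\cdot)$ has a unique minimizer $\hat\theta(x)$ in $\Theta$, and $\hat\theta:\X\to\Theta$ is Lipschitz.

\begin{defi}
Let $1<q<\infty$. The prior is \emph{$q$-admissible} if for every compact $S\subset\Theta^\circ$ there are $C,r_0>0$ and $\lambda\ge1$ such that
\begin{align}
\pi(2B)&\le C\,\pi(B),\label{doub}\\
\fint_B|\psi-\psi_B|\,\ud\pi&\le C r\Big(\fint_{\lambda B}|\nabla\psi|^q\,\ud\pi\Big)^{1/q}\qquad\forall\,\psi\in C^1(\R^d)\label{poin}
\end{align}
for all balls $B=B(\theta,r)$ with $\theta\in S$ and $r\le r_0$. Here $\lambda B=B(\theta,\lambda r)$, and $\psi_B=\fint_B\psi\,\ud\pi$ is the average over $B$. The prior is \emph{$\infty$-admissible}, or \emph{doubling}, if \eqref{doub} alone holds in the same sense.
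\end{defi}

This definition places no restriction at $\partial\Theta$. For sufficiency we add the following condition.
\begin{itemize}
\item[(B)] For some $\delta>0$, the restriction of $\pi$ to $\{\theta\in\Theta:\operatorname{dist}(\theta,\partial\Theta)<3\delta\}$ has a Lebesgue density bounded above and below by positive constants.
\end{itemize}
Finally, $\Cp_q[\mu]$ denotes the best constant in
\[
\inf_{a\in\R}\|\psi-a\|_{L^q(\mu)}\le\Cp_q[\mu]\,\|\nabla\psi\|_{L^q(\mu)},
\]
for bounded $\psi\in C^1(\R^d)$ with bounded gradient. We write $V[\mu]$ for the trace of the covariance matrix of $\mu$.

\begin{theorem}\label{th:main}
Let Assumptions \ref{ass} hold, let $1\le p<\infty$, and let $q\in(1,\infty]$ be the conjugate exponent. Consider the following statements.
\begin{itemize}
\item[\bf(i)] The estimate \eqref{main} holds for some $L$.
\item[\bf(ii)] The MLE is Lipschitz and $\pi$ is $q$-admissible.
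\item[\bf(iii)] There is $C$ such that, for all $x\in\X$ and $n\ge1$,
\[
\Cp_q[\pi_n(\cdot|x)]\le Cn^{-1/2}\quad\text{if }p>1,\qquad\qquad V[\pi_n(\cdot|x)]\le Cn^{-1}\quad\text{if }p=1.
\]
\end{itemize}
Then {\bf(iii)} implies {\bf(i)}, and {\bf(i)} implies {\bf(ii)}. If {\rm(B)} holds, the three statements are equivalent.
\end{theorem}

The implication from {\bf(iii)} to {\bf(i)} is essentially the estimate of \cite{DM}. The other two are the new content. To prove that the prior is admissible we use \eqref{main} only for large integers $n$ and for the noiseless data $x_\eta$. Hence that conclusion cannot be avoided by restricting the data to a neighbourhood of the model.

The condition on the MLE can be checked on each likelihood function separately. Let $\operatorname{proj}_\Theta$ be the nearest point projection, and put
\[
v_x(\theta):=\operatorname{proj}_\Theta\big(\theta-\nabla\Phi(x,\theta)\big)-\theta .
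\]

\begin{pro}\label{pro:eb}
Under Assumptions \ref{ass}, the MLE is Lipschitz if and only if there are a constant $C$ and minimizers $\hat\theta(x)$ of $\Phi(x,\cdot)$ such that
\begin{equation}\label{eb}
|\theta-\hat\theta(x)|\le C\,|v_x(\theta)|\qquad\forall\,x\in\X,\quad\forall\,\theta\in\Theta .
\end{equation}
\end{pro}

In particular, \eqref{main} fails as soon as a single likelihood function has a stationary point other than its maximizer. Moreover, under (B), the validity of \eqref{main} does not depend on the choice of $\dX$ among the distances allowed by Assumptions \ref{ass}.

\subsection{Basic examples: exchangeable observations and exponential models}\label{sec:ex}

Let $\mathbb Y\subset\R^m$ be a convex body, and let $f(y|\theta)$ be a positive $C^3$ family of probability densities on $\mathbb Y$, with laws $P_\theta$. Suppose that the model is identifiable and has nonsingular Fisher information. Take for $\X$ the set of all probability measures on $\mathbb Y$, with $\dX=\W_1$ or $\W_2$, and put
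\[
\Phi(F,\theta)=-\int\log f(y|\theta)\,F(\ud y),\qquad x_\eta=P_\eta .
\]
When $F$ is the empirical measure of a sample, \eqref{post} is the usual posterior. Conditions (A1) and (A2) follow from compactness, and the first bound in (A3) follows from \cite[Theorem 2.2]{DM}.

Unbounded sample spaces are covered whenever the same bounds hold. An example is the Student location model with $\nu>2$ degrees of freedom, on a symmetric interval $\Theta$. For $a^2>\nu$, the datum $\frac12(\delta_{-a}+\delta_a)$ has two maximum likelihood estimates. So \eqref{main} fails for every prior with support $\Theta$.

For a regular minimal exponential family, $\Phi(x,\theta)=M(\theta)-x\cdot\theta$, where $x$ is the average of the sufficient statistic. Let $\Theta$ be contained in the natural parameter space, let $x_\eta=\nabla M(\eta)$, and let $\X$ be a bounded convex set containing $\nabla M(\Theta)$. Since $M$ is strongly convex on $\Theta$, the MLE is Lipschitz. Under (B), the estimate \eqref{main} is therefore equivalent to the $q$-admissibility of the prior.

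\section{Applications}

In this section Assumptions \ref{ass} and condition (B) are in force.

\subsection{Priors that lead to well-posedness}\label{sec:priors}

Recall that a density $w$ belongs to Muckenhoupt's class $A_q$ if
\[
\sup_B\Big(\fint_B w\,\ud\theta\Big)\Big(\fint_B w^{-1/(q-1)}\,\ud\theta\Big)^{q-1}<\infty .
\]
We extend $\pi$ to a measure on $\R^d$ by setting
\begin{equation}\label{omega}
\omega:=\pi+\mathcal L^d|_{\R^d\setminus\Theta}.
\end{equation}

\begin{coro}\label{cor:priors}
Suppose that the MLE is Lipschitz, and let $1<p<\infty$.
\begin{itemize}
\item[\bf(i)] If $\omega$ has a density in $A_q$, then \eqref{main} holds. For $d=1$ the converse is true.
\item[\bf(ii)] If \eqref{main} holds, then $\pi$ is absolutely continuous.
\item[\bf(iii)] If \eqref{main} holds, then it also holds for some exponent larger than $p$.
\end{itemize}
\end{coro}

\begin{proof}
By (B), the prior is $q$-admissible if and only if $\omega$ satisfies \eqref{doub} and \eqref{poin} for all sufficiently small balls of $\R^d$, with uniform constants. Above any fixed radius, balls have $\omega$-measure comparable to their volume. So both inequalities extend to all balls: for \eqref{poin}, apply the discrete Poincar\'e inequality on a lattice cube to the averages of $\psi$ over small balls. Thus $\omega$ is $q$-admissible in the global sense of \cite{HKM} and \cite[Appendix A.2]{BB}.

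Weights in $A_q$ are $q$-admissible \cite{FKS}, and on the line there are no other $q$-admissible measures \cite{BBK}. This gives {\bf(i)}. A $q$-admissible measure admits differentiability charts \cite{Ch}, and its push-forward under a chart is absolutely continuous \cite{DR,DMR}. Since $\omega$ has full support, the coordinate functions are infinitesimally independent, so they can be included in every chart. This gives {\bf(ii)}. Finally, a $q$-admissible measure is $(q-\eps)$-admissible for some $\eps>0$ \cite{KZ}, which gives {\bf(iii)}.
\end{proof}

Here are some examples, with a Lipschitz MLE and $0\in\Theta^\circ$.
\begin{itemize}
\item[a)] Let the prior density be comparable to $|\theta|^a$, with $a>-d$. For $d\ge2$ it is $q$-admissible for every $q$ \cite[Chapter 15]{HKM}, so \eqref{main} holds for all $p$. For $d=1$ it holds if and only if $a(p-1)<1$. In particular, the moment priors of \cite{JR}, which have $a=2$, satisfy \eqref{main} exactly for $p<3/2$.
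\item[b)] The one-dimensional horseshoe prior has a logarithmic pole, which belongs to every class $A_q$. It satisfies \eqref{main} for all $p$. A spike-and-slab prior with an atom at $0$ is not doubling, so it satisfies \eqref{main} for no $p$.
\item[c)] On $[0,1]$, take the self-similar measure that gives the four quarters of each $4$-adic interval the proportions $\frac14,\frac16,\frac13,\frac14$. Extend it by Lebesgue measure to $\Theta=[-1,2]$ and normalize. This prior is doubling and is not absolutely continuous. It satisfies \eqref{main} for $p=1$ and for no $p>1$.
\end{itemize}

\subsection{Nonlinear inverse problems}

Consider the observation $x=G(\theta)+n^{-1/2}Z$ in $\R^m$, where $Z$ is a standard Gaussian vector. Suppose that $G\in C^3(\Theta;\R^m)$ satisfies $|G(\theta)-G(\eta)|\ge c|\theta-\eta|$.

\begin{coro}
The posterior is $\W_p$-Lipschitz on every bounded set of data, uniformly in $n\geq1$, if and only if $G(\Theta)$ is convex and $\pi$ is $q$-admissible.
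\end{coro}

\begin{proof}
Apply Theorem \ref{th:main} with $\Phi(x,\theta)=\frac12|G(\theta)|^2-x\cdot G(\theta)$ and $x_\eta=G(\eta)$, taking for $\X$ an arbitrarily large ball. The point $G(\hat\theta(x))$ is the point of $G(\Theta)$ nearest to $x$. By Motzkin's theorem, it is unique for every $x\in\R^m$ if and only if $G(\Theta)$ is convex. In that case it is a $1$-Lipschitz function of $x$.
\end{proof}

\subsection{Posterior consistency}

The argument of \cite[Section 3.3]{DM} starts from \eqref{main} with $p=1$ and $\dX=\W_2$. For the i.i.d.\ models of Section \ref{sec:ex}, this inequality holds exactly when the MLE is Lipschitz and the prior is doubling. In that case, let $\mathfrak e_n$ be the empirical measure of a sample from $P_{\theta_0}$. The triangle inequality gives
\[
\ee\,\W_1\big(\pi_n(\cdot|\mathfrak e_n),\delta_{\theta_0}\big)\le Cn^{-1/2}+L\,\ee\,\dX(\mathfrak e_n,P_{\theta_0}).
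\]
The first term comes from (A2) and doubling. The bound $\Cp_2[\pi_n(\cdot|F)]\le Cn^{-1/2}$, uniform in $F$, is equivalent to \eqref{main} with $p=2$. By example c), it is strictly stronger than what this argument needs.

\section{A dimension-free extension}\label{sec:free}

We now drop Assumptions \ref{ass} and let $\theta$ range over $\R^d$. Let $f(y|\theta)=e^{-\ell(y,\theta)}$ be an identifiable family of probability densities on $\R^m$, with laws $P_\theta$ and with $\ell\in C^2$. Assume that
\begin{equation}\label{freeass}
\|\nabla_y\nabla_\theta\ell\|_{\rm op}\le\beta,\qquad \Cp_2[P_\theta]^2\le\kappa\quad\forall\,\theta\in\R^d .
\end{equation}
For $n\in\mathbb N$, let $\pi_n(\cdot|y)$ be the posterior given $y=(y_1,\dots,y_n)$. We assume that it is always well defined and has finite exponential moments of all orders. Put $P_n:=n\sup_y\Cp_2[\pi_n(\cdot|y)]^2$, and let $L_n$ be the best constant in
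\[
\W_2\big(\pi_n(\cdot|y),\pi_n(\cdot|y')\big)\le\frac{L_n}{n}\sum_{i=1}^n|y_i-y_i'| .
\]
By exchangeability, $L_n$ is the Lipschitz constant with respect to the $\W_1$ distance between empirical measures.

\begin{theorem}\label{th:free}
For every $n$ we have $L_n\le\beta P_n$. Conversely, if $L:=\sup_{k>n}L_k$ is finite and $n\ge2(\kappa\beta L)^2$, then
\[
P_n\le2\kappa L^2 .
\]
\end{theorem}

The first inequality is in substance \cite[Corollary 2.3]{DM}, and the second is its converse. In the Gaussian location model $\kappa=\beta=1$, and we obtain
\[
\limsup_n L_n\le\limsup_n P_n\le2\big(\limsup_n L_n\big)^2
\]
for every prior and in every dimension.

\section{Proofs}

The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on $n$, on the datum, or on the test function $\psi$.

\subsection{From Poincar\'e constants to Lipschitz estimates: {\bf(iii)} implies {\bf(i)}}\label{sec:easy}

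Fix $x,x'\in\X$. Put $\mu_t:=\pi_n(\cdot|(1-t)x+tx')$ and $h:=\Phi(x',\cdot)-\Phi(x,\cdot)$. By (A1), $|\nabla h|\le\beta\,\dX(x,x')$. Since $\Phi$ is affine in $x$,
\[
\frac{\ud}{\ud t}\int\psi\,\ud\mu_t=-n\Cov_{\mu_t}(\psi,h).
\]
If $p=1$, the right side is at most $n\Lip(\psi)\Lip(h)V[\mu_t]$ in absolute value. The Kantorovich--Rubinstein formula then gives \eqref{main}.

Let $p>1$. We first note that
\begin{equation}\label{moment}
\Big\|h-\int h\,\ud\mu_t\Big\|_{L^p(\mu_t)}\le C\,\Cp_q[\mu_t]\,\sup_\Theta|\nabla h| .
\end{equation}
For $p\le q$ this is immediate. For $p>q$, apply the Poincar\'e inequality to $|h-a|^{p/q}\operatorname{sign}(h-a)$, where $a$ is a median of $h$, and then use H\"older's inequality. From \eqref{moment} and {\bf(iii)} we get
\[
n|\Cov_{\mu_t}(\psi,h)|\le C\,\dX(x,x')\,\|\nabla\psi\|_{L^q(\mu_t)},
\]
and Lemma \ref{lem:dual}(a) gives \eqref{main}.\qed

\subsection{The maximum likelihood estimator}

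Both lemmas below use one observation. If $\theta$ minimizes $\Phi(x,\cdot)$ and $0<\eps<1$, then by (A2) it is the unique minimizer for the datum $(1-\eps)x+\eps x_\theta$.

\begin{lem}\label{lem:mle}
If \eqref{main} holds, then the MLE is Lipschitz.
\end{lem}

\begin{proof}
Let $\theta$ and $\theta'$ be any minimizers for $x$ and $x'$. Put $y=(1-\eps)x+\eps x_\theta$ and $y'=(1-\eps)x'+\eps x_{\theta'}$. Since $\operatorname{supp}\pi=\Theta$, the posteriors at $y$ and $y'$ converge to $\delta_\theta$ and $\delta_{\theta'}$ as $n\to\infty$. Hence $|\theta-\theta'|\le L\,\dX(y,y')$. By (A3), $y\to x$ and $y'\to x'$ as $\eps\to0$. So $|\theta-\theta'|\le L\,\dX(x,x')$, and the case $x=x'$ gives uniqueness.
\end{proof}

\begin{lem}\label{lem:eb}
If the MLE is Lipschitz, then \eqref{eb} holds.
\end{lem}

\begin{proof}
Fix $x$ and $\theta$, and write $H=\Phi(x,\cdot)$, $v=v_x(\theta)$ and $\theta^+=\theta+v$. The variational inequality of the projection reads
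\begin{equation}\label{vi}
(\nabla H(\theta)+v)\cdot(\tau-\theta^+)\ge0\qquad\forall\,\tau\in\Theta .
\end{equation}
Together with (A1), it gives
\begin{equation}\label{almost}
H(\tau)-H(\theta^+)\ge-(1+\beta)|v|\,|\tau-\theta^+|-\tfrac\beta2|\tau-\theta^+|^2\qquad\forall\,\tau\in\Theta .
\end{equation}
Choose $\eps\in(0,1)$ with $\Lip(\hat\theta)\beta\sqrt\eps\le\frac12$. Define
\[
y_0=x,\qquad y_{j+1}=(1-\eps)y_j+\eps x_{\theta^+},\qquad\theta_j=\hat\theta(y_j),\qquad\Delta_j=|\theta_j-\theta^+| .
\]
The datum $(1-\eps)y_j+\eps x_{\theta_j}$ has MLE $\theta_j$. By (A3), its distance from $y_{j+1}$ is at most $\beta\sqrt\eps\,\Delta_j$. Hence $|\theta_{j+1}-\theta_j|\le\Delta_j/2$, and so $\Delta_j\le2\Delta_{j+1}$.

Now $y_j=sx+(1-s)x_{\theta^+}$ with $s=(1-\eps)^j$. Fix $j$, independent of $x$ and $\theta$, so large that $s\beta\le(1-s)\alpha$. The minimality of $\theta_j$ gives
\[
s\big(H(\theta_j)-H(\theta^+)\big)+(1-s)\alpha\Delta_j^2\le0 .
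\]
By \eqref{almost}, this implies $\Delta_j\le2(1+1/\beta)|v|$. Therefore $|\theta-\hat\theta(x)|\le|v|+2^j\Delta_j\le C|v|$.
\end{proof}

We record two consequences of \eqref{eb}. Let $H=\Phi(x,\cdot)$, $\eta=\hat\theta(x)$ and $v=v_x(\theta)$. Taking $\tau=\theta$ in \eqref{vi}, we find
\begin{equation}\label{descent}
\theta+v\in\Theta,\qquad|v|\ge c|\theta-\eta|,\qquad\nabla H(\theta)\cdot v\le-|v|^2 .
\end{equation}
Comparing $H(\eta)$ with $H(\theta+sv)$ for $s=\min\{1,1/\beta\}$, we then get
\begin{equation}\label{growth}
H(\theta)-H(\eta)\ge c|\theta-\eta|^2 .
\end{equation}

\subsection{Admissibility of the prior: {\bf(i)} implies {\bf(ii)}}

Write $\mu_{n,\eta}:=\pi_n(\cdot|x_\eta)$, which is proportional to $e^{-nK(\eta,\cdot)}\pi$. By {\bf(i)} and (A3), with a new constant $L$,
\begin{equation}\label{lipeta}
\W_p(\mu_{n,\eta},\mu_{n,\eta'})\le L|\eta-\eta'| .
\end{equation}
In view of Lemma \ref{lem:mle}, it remains to deduce from \eqref{lipeta} that $\pi$ is $q$-admissible.

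Put $I(\eta):=\nabla^2_\theta K(\eta,\eta)$. By (A2), the gradient of $K$ vanishes on the diagonal, and
\begin{equation}\label{Kfacts}
I(\eta)\ge2\alpha\,\mathrm{Id},\qquad\nabla_\eta\nabla_\theta K(\eta,\eta)=-I(\eta),\qquad K(\eta,\theta)\le C|\theta-\eta|^2 .
\end{equation}
For $s>0$, let $\Theta_s$ be the compact convex set $\{\eta\in\Theta:\operatorname{dist}(\eta,\partial\Theta)\ge s\}$. Fix a small $s$. The constants below may depend on it.

\medskip\noindent\textbf{Step 1: the variance.}
For every $\eps>0$ we have $\inf_{\eta\in\Theta}\pi(B(\eta,\eps))>0$. With (A2) and \eqref{Kfacts}, this gives
\begin{equation}\label{far}
\sup_{\eta\in\Theta}\mu_{n,\eta}\big(\Theta\setminus B(\eta,\eps)\big)\le C_\eps e^{-c_\eps n}.
\end{equation}
Let $m_n(\eta)$ be the mean of $\mu_{n,\eta}$, and let $b_n(\eta):=\eta-m_n(\eta)$. Then $b_n$ is continuous, and $b_n\to0$ uniformly on $\Theta$.

For $\eta\in\Theta^\circ$ and Lipschitz $\psi$,
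\[
\nabla_\eta\int\psi\,\ud\mu_{n,\eta}=-n\Cov_{\mu_{n,\eta}}\big(\psi,\nabla_\eta K(\eta,\cdot)\big).
\]
By \eqref{lipeta} and $\W_1\le\W_p$, this vector has norm at most $L\Lip(\psi)$. Taking for $\psi$ the components of $\nabla_\eta K(\eta,\cdot)$, we obtain
\[
\iint|\nabla_\eta K(\eta,\theta)-\nabla_\eta K(\eta,\theta')|^2\,\mu_{n,\eta}(\ud\theta)\,\mu_{n,\eta}(\ud\theta')\le\frac Cn .
\]
By \eqref{Kfacts}, there is $\eps>0$ such that the integrand is at least $\alpha^2|\theta-\theta'|^2$ whenever $\theta,\theta'\in B(\eta,\eps)$. Together with \eqref{far}, this yields
\begin{equation}\label{var}
V[\mu_{n,\eta}]\le C/n\qquad\forall\,\eta\in\Theta^\circ .
\end{equation}

\medskip\noindent\textbf{Step 2: the bias.}
We show that doubling the sample size roughly halves the bias. Fix $\eta\in\Theta^\circ$, and put $m=m_n(\eta)$, $b=\eta-m$ and $\eta'=\eta-b/2$. The second difference
\[
R(\theta):=K(\eta,\theta)-2K(\eta',\theta)+K(m,\theta)
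\]
satisfies $|\nabla R|\le C|b|^2$, because $K\in C^3$. The density of $\mu_{2n,\eta'}$ with respect to $\mu_{n,\eta}$ is proportional to $e^{-n\Psi}$, where $\Psi(\theta):=K(m,\theta)-R(\theta)+R(m)$. We have
\[
\tfrac\alpha2|\theta-m|^2-C|b|^4\le\Psi(\theta)\le C|\theta-m|^2+C|b|^4 .
\]
By \eqref{var}, at least half of the mass of $\mu_{n,\eta}$ lies within $Cn^{-1/2}$ of $m$. Hence $\int e^{-n\Psi}\ud\mu_{n,\eta}\ge\exp(-C-Cn|b|^4)$, and
\[
\mu_{2n,\eta'}\big(|\theta-m|>t\big)\le\exp\big(C+Cn|b|^4-\tfrac\alpha2nt^2\big)\qquad\forall\,t>0 .
\]
Integrating in $t$ gives $|m_{2n}(\eta')-m|\le C_0(|b|^2+n^{-1/2})$. Since $\eta'-m=b/2$, we conclude that
\begin{equation}\label{halve}
\big|b_{2n}\big(\eta-\tfrac12b_n(\eta)\big)\big|\le\tfrac35|b_n(\eta)|+C_0n^{-1/2}\qquad\text{whenever }C_0|b_n(\eta)|\le\tfrac1{10}.
\end{equation}

Let $n_k=2^kn_0$, $\eps_0=\sup_\Theta|b_{n_0}|$ and $\eps_{k+1}=\frac35\eps_k+C_0n_k^{-1/2}$. Since $\frac35<2^{-1/2}$, we have $\eps_k\le C(\eps_0+n_0^{-1/2})2^{-k/2}$. Fix an integer $n_0$ so large that $C_0\eps_k\le\frac1{10}$ for all $k$, and $\sum_k\eps_k\le s/2$. Put $s_k:=s/2+\sum_{j<k}\eps_j$. We claim that
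\[
|b_{n_k}|\le\eps_k\quad\text{on }\Theta_{s_k}.
\]
This is clear for $k=0$. Assume it for $k$, and let $\eta'\in\Theta_{s_{k+1}}$. The closed ball of centre $\eta'$ and radius $\eps_k$ lies in $\Theta_{s_k}$, and the continuous map $\eta\mapsto\eta'+\frac12b_{n_k}(\eta)$ sends this ball into itself. By Brouwer's theorem, $\eta'=\eta-\frac12b_{n_k}(\eta)$ for some $\eta\in\Theta_{s_k}$. Now \eqref{halve} gives the claim for $k+1$.

Combining the claim with \eqref{var}, we get
\begin{equation}\label{second}
\int|\theta-\eta|^2\,\mu_{n_k,\eta}(\ud\theta)\le C/n_k\qquad\forall\,\eta\in\Theta_s,\quad\forall\,k\ge0 .
\end{equation}

\medskip\noindent\textbf{Step 3: doubling.}
By \eqref{second}, there is $A$ such that $\mu_{n_k,\eta}(B(\eta,\rho_k))\ge\frac12$ for $\eta\in\Theta_s$, where $\rho_k:=An_k^{-1/2}$. Therefore
\[
e^{-CA^2}\pi(B(\eta,4\rho_k))\le\int e^{-n_kK(\eta,\cdot)}\,\ud\pi\le2\,\pi(B(\eta,\rho_k)).
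\]
Since $\rho_k=\sqrt2\,\rho_{k+1}$, this proves \eqref{doub} for all small balls centred in $\Theta_s$. The proof is complete if $p=1$. Because $\pi$ is a probability measure with support $\Theta$, we also obtain an exponent $N$ such that
\begin{equation}\label{vol}
\pi(B(\eta,R))\le C(R/r)^N\pi(B(\eta,r))\qquad\forall\,\eta\in\Theta_s,\quad0<r\le R .
\end{equation}

\medskip\noindent\textbf{Step 4: comparison of consecutive scales.}
From now on $p>1$. For $g\ge0$ define
\[
\K_rg(\eta):=\frac1{\pi(B(\eta,r))}\int\Big(1+\frac{|\theta-\eta|}r\Big)^{-2N-1}g(\theta)\,\pi(\ud\theta).
\]
By \eqref{vol}, $\pi(B(\zeta,r))\le C(1+|\zeta-\eta|/r)^N\pi(B(\eta,r))$ for $\eta\in\Theta_s$ and every $\zeta$. This and a sum over dyadic annuli give, for $\eta,\zeta\in\Theta_s$,
\begin{gather}
\K_r1(\eta)\le C,\qquad\K_rg(\zeta)\le C\Big(1+\frac{|\zeta-\eta|}r\Big)^{3N+1}\K_rg(\eta),\label{K1}\\
\int_{\Theta_s}\K_rg\,\ud\pi\le C\int g\,\ud\pi\qquad\text{if $g$ vanishes outside }\Theta_s .\label{K2}
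\end{gather}
Let $n$ be an integer, $r=n^{-1/2}$ and $n'\in\{n,2n\}$. By (A2) and \eqref{Kfacts}, $\int g\,\ud\mu_{n',\eta}\le C\K_rg(\eta)$.

Fix $\psi\in C^1_c(\R^d)$, and put
\[
u_n(\eta):=\int\psi\,\ud\mu_{n,\eta},\qquad T_r(\eta):=\big(\K_r|\nabla\psi|^q(\eta)\big)^{1/q}.
\]
By \eqref{lipeta} and Lemma \ref{lem:dual}(b), $|\nabla u_{n'}|\le CT_r$ on $\Theta_s$. Integrating along a segment and using \eqref{K1}, we find
\begin{equation}\label{space}
|u_{n'}(\zeta)-u_{n'}(\eta)|\le Cr\Big(1+\frac{|\zeta-\eta|}r\Big)^{3N+2}T_r(\eta)\qquad\forall\,\eta,\zeta\in\Theta_s .
\end{equation}
We claim that
\begin{equation}\label{scale}
|u_n(\eta)-u_{2n}(\eta)|\le Cr\big(T_r(\eta)+\|\psi\|_\infty\big)\qquad\forall\,\eta\in\Theta_{2s}.
\end{equation}

Fix $\eta\in\Theta_{2s}$. For $\zeta\in\R^d$, let $\gamma_{n,\zeta}$ be the probability measure proportional to
\[
\exp\big(-\tfrac n2(\theta-\zeta)\cdot I(\eta)(\theta-\zeta)\big)\,\pi(\ud\theta).
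\]
For $\zeta\in\Theta_s$, both $K(\zeta,\theta)$ and $\frac12(\theta-\zeta)\cdot I(\eta)(\theta-\zeta)$ lie between $\alpha|\theta-\zeta|^2$ and $C|\theta-\zeta|^2$. They differ by at most $C|\theta-\zeta|^2(|\theta-\zeta|+|\zeta-\eta|)$. Using $|e^{-a}-e^{-b}|\le|a-b|e^{-\min\{a,b\}}$ and \eqref{vol}, we obtain
\begin{equation}\label{tv}
\|\mu_{n',\zeta}-\gamma_{n',\zeta}\|_{TV}\le C(r+|\zeta-\eta|)\qquad\forall\,\zeta\in\Theta_s .
\end{equation}
The measure $\gamma_{n,\eta}$ is the posterior in a Gaussian location model, and a posterior is the average of its own updates. Precisely, let $\theta\sim\gamma_{n,\eta}$, let $Z$ be an independent standard Gaussian vector, and put $\zeta:=\frac12(\eta+\theta+rI(\eta)^{-1/2}Z)$. Then
\[
\gamma_{n,\eta}=\ee\,\gamma_{2n,\zeta}.
\]
By \eqref{vol}, all moments of $|\zeta-\eta|/r$ are bounded uniformly in $n$ and $\eta$. In particular, $\zeta\notin\Theta_s$ with probability at most $Cr$. Applying \eqref{tv} on both sides of the last identity gives
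\[
|u_n(\eta)-u_{2n}(\eta)|\le\ee\big[|u_{2n}(\zeta)-u_{2n}(\eta)|\,\mathbf 1_{\{\zeta\in\Theta_s\}}\big]+Cr\|\psi\|_\infty .
\]
Now \eqref{scale} follows from \eqref{space}.

\medskip\noindent\textbf{Step 5: the Poincar\'e inequality.}
Let $B$ be a ball of radius $r\le1$ centred in $\Theta_{3s}$. Let $\lambda\ge2$, to be chosen below, and suppose that $\lambda r\le s$. Put $n=\lceil r^{-2}\rceil$ and $r_k=(2^kn)^{-1/2}$, so that $\sum_kr_k\le Cr$. Since $u_{2^kn}\to\psi$ pointwise, \eqref{space} and \eqref{scale} give
\begin{equation}\label{point}
|\psi(\eta)-\psi(\eta')|\le C\sum_{k\ge0}r_k\big(T_{r_k}(\eta)+T_{r_k}(\eta')\big)+Cr\|\psi\|_\infty\qquad\forall\,\eta,\eta'\in B,
\end{equation}
with $C$ independent of $\lambda$.

A truncation removes the last term and localizes the gradient. Let $\psi\in C^1(\R^d)$ and $\eta,\eta'\in B$, with $\Delta:=|\psi(\eta)-\psi(\eta')|>0$. Let $\chi\in C_c^1(\lambda B)$ satisfy $0\le\chi\le1$, $\chi=1$ on $B$, and $|\nabla\chi|\le C/(\lambda r)$. The function
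\[
\tilde\psi:=\chi\,\Delta\tanh\big((\psi-\psi(\eta))/\Delta\big)
\]
satisfies
\[
\|\tilde\psi\|_\infty\le\Delta,\qquad|\tilde\psi(\eta)-\tilde\psi(\eta')|=\Delta\tanh1,\qquad|\nabla\tilde\psi|\le|\nabla\psi|\mathbf 1_{\lambda B}+\frac{C\Delta}{\lambda r}.
\]
Put $g:=|\nabla\psi|^q\mathbf 1_{\lambda B}$. Applying \eqref{point} to $\tilde\psi$ and using $\K_{r_k}1\le C$, we get
\[
\Delta\tanh1\le C\sum_kr_k\big((\K_{r_k}g(\eta))^{1/q}+(\K_{r_k}g(\eta'))^{1/q}\big)+C\Delta\,(\lambda^{-1}+r).
\]
Fix $\lambda$ large and then take $r$ small, so that the last term is at most $\Delta/2$ and can be absorbed on the left. The function $g$ does not depend on $\eta$ or $\eta'$. So we may average over $\eta,\eta'\in B$. Jensen's inequality, \eqref{K2} and \eqref{vol} then give
\[
\fint_B|\psi-\psi_B|\,\ud\pi\le C\sum_kr_k\Big(\fint_B\K_{r_k}g\,\ud\pi\Big)^{1/q}\le Cr\Big(\fint_{\lambda B}|\nabla\psi|^q\,\ud\pi\Big)^{1/q}.
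\]
This is \eqref{poin}. Since $s$ is arbitrary, $\pi$ is $q$-admissible.\qed

\subsection{Posterior Poincar\'e inequalities: {\bf(ii)} implies {\bf(iii)}}\label{sec:suff}

In the next lemma $1<q<\infty$, and $D$ is either $\Theta$ or $\R^d$. We write $D(\theta,r):=D\cap B(\theta,r)$. The measure $\omega$ is a Radon measure on $\R^d$ whose support contains $D$. It satisfies \eqref{doub} and \eqref{poin}, with uniform constants, for all small balls centred in $D$.

\begin{lem}\label{lem:absorb}
Let $b\ge1$. For every sufficiently large $A$ there are $C$ and $n_0$ with the following property. Let $n\ge n_0$ and $\eta\in D$. Let $H\in C^2(D)$ satisfy $\|\nabla^2H\|\le b$, and suppose that $\mu:=e^{-nH}\omega|_D$ is finite. Let $S\subset D\setminus B(\eta,An^{-1/2})$ be a Borel set. Assume that for each $\theta\in S$ there is a vector $v$ such that $\theta+v\in D$ and
\begin{equation}\label{drift}
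|\nabla H(\theta)|\le b|\theta-\eta|,\qquad|v|\ge\frac{|\theta-\eta|}b,\qquad\nabla H(\theta)\cdot v\le-\frac{|v|\,|\theta-\eta|}b .
\end{equation}
Then, for all $\psi\in C^1(\R^d)$ and $a\in\R$,
\begin{equation}\label{absorb}
\int_S|\psi-a|^q\,\ud\mu\le Cn^{-q/2}\int|\nabla\psi|^q\,\ud\mu+\frac14\int|\psi-a|^q\,\ud\mu .
\end{equation}
If moreover $S=D\setminus B(\eta,An^{-1/2})$ and $|\nabla H(\eta)|\le bn^{-1/2}$, then $\Cp_q[\mu]\le Cn^{-1/2}$.
\end{lem}

\begin{proof}
Let $A\ge\max\{6,b\}$, and put $r(\theta):=A/(n|\theta-\eta|)$. On $S$, the function $r$ is $(1/A)$-Lipschitz and satisfies $r\le n^{-1/2}$ and $r\le|\theta-\eta|/A\le|v|$.

Put $\tau=1/(4b^2)$. Vitali's covering lemma gives points $\theta_i\in S$, with radii $r_i=r(\theta_i)$ and vectors $v_i$, such that the balls $B(\theta_i,\tau r_i/5)$ are disjoint and the sets $F_i:=D(\theta_i,\tau r_i)$ cover $S$. By convexity, $\theta_i':=\theta_i+r_iv_i/|v_i|$ belongs to $D$. Define
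\[
F_i':=D(\theta_i',\tau r_i),\qquad E_i:=D(\theta_i,2r_i)\supset F_i\cup F_i' .
\]
If $E_i$ meets $E_j$, then $r_j\le2r_i$. Hence the overlap of the sets $E_i$ is bounded independently of $A$. By Lemma \ref{lem:convex} and doubling, $\omega(F_i)$, $\omega(F_i')$ and $\omega(E_i)$ are comparable, again independently of $A$.

By \eqref{drift} and Taylor's formula,
\[
nH\ge nH(\theta_i)-\frac A{4b}-b\ \text{ on }F_i,\qquad nH\le nH(\theta_i)-\frac{3A}{4b}+2b\ \text{ on }F_i'.
\]
The oscillation of $nH$ on $E_i$ is bounded in terms of $A$ and $b$. Let $\psi_i$ be the $\omega$-average of $\psi$ over $F_i'$. Lemma \ref{lem:convex} on $E_i$ and Jensen's inequality on $F_i'$ give
\begin{align*}
\int_{F_i}|\psi-a|^q\,\ud\mu&\le2^q\int_{F_i}|\psi-\psi_i|^q\,\ud\mu+2^q\mu(F_i)\,|\psi_i-a|^q\\
&\le C_A\,n^{-q/2}\int_{E_i}|\nabla\psi|^q\,\ud\mu+Ce^{-A/(2b)}\int_{F_i'}|\psi-a|^q\,\ud\mu ,
\end{align*}
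where the last constant $C$ does not depend on $A$. Summing over $i$ proves \eqref{absorb} for large $A$.

Under the additional hypotheses, $nH$ has bounded oscillation on $D(\eta,An^{-1/2})$. By Lemma \ref{lem:convex}, there is $a$ such that
\[
\int_{D(\eta,An^{-1/2})}|\psi-a|^q\,\ud\mu\le Cn^{-q/2}\int|\nabla\psi|^q\,\ud\mu .
\]
Add this to \eqref{absorb} and absorb the last term, which is finite when $\psi$ is bounded.
\end{proof}

For the rest of this subsection we assume \eqref{eb}. By Lemma \ref{lem:eb}, this follows from {\bf(ii)}. We fix $x\in\X$ and write $H=\Phi(x,\cdot)$ and $\eta=\hat\theta(x)$.

When $\eta\in\partial\Theta$, the gradient $\nabla H(\eta)$ need not vanish, and the posterior concentrates in a thin layer along the boundary. We first treat this situation for the uniform prior.

\begin{lem}\label{lem:flat}
Let $\mu^0$ be the probability measure proportional to $e^{-nH}\mathcal L^d|_\Theta$. For $1<q<\infty$ and $n\ge n_0$, we have $\Cp_q[\mu^0]\le Cn^{-1/2}$.
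\end{lem}

\begin{proof}
Let $\theta\sim\mu^0$, let $Z$ be an independent standard Gaussian vector, and put $z=\theta+(2n\beta)^{-1/2}Z$. The conditional law $\nu_z$ of $\theta$ given $z$ has density proportional to
\[
\exp\big(-nH(\theta)-n\beta|\theta-z|^2\big)\mathbf 1_\Theta(\theta).
\]
It is strongly log-concave with parameter $n\beta$. Let $m(z)$ be its mean and $Q(z)$ its mode. We use three standard facts:
\begin{equation}\label{slc}
\Cp_q[\nu_z]\le Cn^{-1/2},\qquad\Cov(\nu_z)\le\frac{\mathrm{Id}}{n\beta},\qquad|m(z)-Q(z)|^2\le\frac d{n\beta}.
\end{equation}
For the first two, see \cite{BL}. The third follows from the divergence theorem, applied to $\theta-Q(z)$ times the density of $\nu_z$.

The optimality condition for $Q=Q(z)$ reads $Q=\operatorname{proj}_\Theta(Q-\nabla H(Q)-2\beta(Q-z))$. Hence $|v_x(Q)|\le2\beta|Q-z|$. By \eqref{eb}, it follows that $|z-\eta|\le C|z-Q|$. Conversely, $|z-Q|\le|z-\eta|$, because $H(Q)\ge H(\eta)$.

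Let $\bar\mu=e^{-n\bar H}\mathcal L^d$ be the law of $z$. Then
\[
\nabla\bar H(z)=2\beta(z-m(z)),\qquad\nabla^2\bar H(z)=2\beta\,\mathrm{Id}-4\beta^2n\Cov(\nu_z).
\]
So $\nabla^2\bar H$ is bounded and $|\nabla\bar H(\eta)|\le Cn^{-1/2}$. Moreover, $|\nabla\bar H(z)|$ is comparable to $|z-\eta|$ whenever $|z-\eta|\ge Cn^{-1/2}$. We apply Lemma \ref{lem:absorb} with $D=\R^d$, $\omega=\mathcal L^d$ and $v=-\nabla\bar H(z)$, and obtain $\Cp_q[\bar\mu]\le Cn^{-1/2}$.

Finally, put $u(z):=\int\psi\,\ud\nu_z$. By \eqref{slc} and \eqref{moment} applied to $\nu_z$,
\[
|\nabla u(z)|=2n\beta\,|\Cov_{\nu_z}(\psi,\theta)|\le C\|\nabla\psi\|_{L^q(\nu_z)}.
\]
Since $\mu^0=\int\nu_z\,\bar\mu(\ud z)$, we conclude that
\[
\inf_a\|\psi-a\|_{L^q(\mu^0)}\le\big(\ee|\psi(\theta)-u(z)|^q\big)^{1/q}+\inf_a\|u-a\|_{L^q(\bar\mu)}\le Cn^{-1/2}\|\nabla\psi\|_{L^q(\mu^0)}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
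Assume (B) and {\bf(ii)}, and put $\mu=\pi_n(\cdot|x)$. The measure $\omega$ in \eqref{omega} satisfies \eqref{doub} for all small balls centred in $\Theta$, and also \eqref{poin} if $p>1$. It suffices to treat $n\ge n_0$. Indeed, for $n\le n_0$ the density of $\mu$ with respect to $\pi_{n_0}(\cdot|x)$ is bounded above and below, uniformly in $x$.

\emph{The case $p>1$, $\eta\in\Theta^\circ$.} Here $\nabla H(\eta)=0$, so $|\nabla H(\theta)|\le\beta|\theta-\eta|$. By \eqref{descent}, condition \eqref{drift} holds at every $\theta\in\Theta\setminus\{\eta\}$. Lemma \ref{lem:absorb} gives $\Cp_q[\mu]\le Cn^{-1/2}$.

\emph{The case $p>1$, $\eta\in\partial\Theta$.} On $S=\Theta\setminus B(\eta,\delta)$ we have $|\nabla H|\le\beta\le(\beta/\delta)|\theta-\eta|$. Hence \eqref{drift} holds on $S$, and so does \eqref{absorb}.

Take $\chi\in C_c^1(B(\eta,2\delta))$ with $0\le\chi\le1$, $\chi=1$ on $B(\eta,\delta)$ and $|\nabla\chi|\le C$. Choose $a$ so that $\int\chi(\psi-a)\,\ud\mu^0=0$. By (B), the unnormalized measures $e^{-nH}\pi$ and $e^{-nH}\mathcal L^d|_\Theta$ are comparable on the support of $\chi$. Lemma \ref{lem:flat}, applied to $\chi(\psi-a)$, therefore gives
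\[
\int_{B(\eta,\delta)}|\psi-a|^q\,\ud\mu\le Cn^{-q/2}\int\big(|\nabla\psi|^q+|\psi-a|^q\big)\,\ud\mu .
\]
Adding this to \eqref{absorb}, we obtain $\Cp_q[\mu]\le Cn^{-1/2}$ for large $n$.

\emph{The case $p=1$, $\eta\in\Theta^\circ$.} By \eqref{growth} and $\nabla H(\eta)=0$, the difference $H(\theta)-H(\eta)$ is comparable to $|\theta-\eta|^2$. Under (B), the bound \eqref{vol} holds for all centres in $\Theta$. Summing over dyadic annuli gives $\int|\theta-\eta|^2\,\ud\mu\le C/n$.

\emph{The case $p=1$, $\eta\in\partial\Theta$.} Both $\pi$ and $\mathcal L^d|_\Theta$ give mass at least $cn^{-d}$ to $B(\eta,1/n)$, and $n(H-H(\eta))\le\beta$ on that ball. By \eqref{growth}, $\mu$ and $\mu^0$ then give mass at most $Ce^{-cn}$ to $\Theta\setminus B(\eta,\delta)$. By (B), it follows that $\mu\le C\mu^0$ on $B(\eta,\delta)$ for large $n$. Hence $V[\mu]\le CV[\mu^0]+Ce^{-cn}$. Lemma \ref{lem:flat} with $q=2$ gives $V[\mu^0]\le C/n$.
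\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:eb}]
One direction is Lemma \ref{lem:eb}. Conversely, assume \eqref{eb}. Lemma \ref{lem:flat} gives {\bf(iii)} for the uniform prior on $\Theta$, small $n$ being handled as above. Section \ref{sec:easy} then gives \eqref{main} for that prior, and Lemma \ref{lem:mle} shows that the MLE is Lipschitz.
\end{proof}

\subsection{Dimension-free estimates: proof of Theorem \ref{th:free}}

Here the test functions are $C^1$ with bounded gradient. Poincar\'e inequalities extend to them by truncation. Differentiation under the integral sign is justified as follows. By \eqref{freeass}, the ratio $f(y'|\theta)/f(y|\theta)$ is the exponential of a $\beta|y-y'|$-Lipschitz function of $\theta$, and the posteriors have exponential moments. The same holds with the roles of $y$ and $\theta$ exchanged, since a Poincar\'e inequality gives $P_\theta$ a finite exponential moment.

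Let $y(t)$ be the segment from $y$ to $y'$, and let $\mu_t=\pi_n(\cdot|y(t))$. Then $\frac{\ud}{\ud t}\int\psi\,\ud\mu_t=-\Cov_{\mu_t}(\psi,h_t)$, where
\[
h_t(\theta)=\sum_i(y_i'-y_i)\cdot\nabla_y\ell(y_i(t),\theta),\qquad|\nabla h_t|\le\beta\sum_i|y_i-y_i'| .
\]
Apply the Poincar\'e inequality to both $\psi$ and $h_t$. Lemma \ref{lem:dual}(a) then gives $L_n\le\beta P_n$.

For the converse, fix $n'\ge n$, a sample $y$ of size $n'$, and a test function $\psi$. Draw $\theta$ from $\Pi_{n'}:=\pi_{n'}(\cdot|y)$. Given $\theta$, draw further independent observations $Y_k\sim P_\theta$ for $k>n'$. Let $\Pi_k$ be the posterior after $k$ observations, and put
\[
M_k:=\int\psi\,\ud\Pi_k,\qquad\mathcal E:=\int|\nabla\psi|^2\,\ud\Pi_{n'} .
\]
The model is identifiable, so Doob's theorem shows that the martingale $M_k$ converges to $\psi(\theta)$ in $L^2$.

Given the first $k-1$ observations, write $M_k=u_k(Y_k)$ and $G_k(\theta):=\int u_k\,\ud P_\theta$. Orthogonality of martingale increments and the law of total variance give
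\begin{equation}\label{decomp}
\Var_{\Pi_{n'}}(\psi)=\sum_{k>n'}\ee\Var_{P_\theta}(u_k)+\sum_{k>n'}\ee\Var_{\Pi_{k-1}}(G_k).
\end{equation}
By Lemma \ref{lem:dual}(b),
\[
|\nabla u_k(Y_k)|^2\le\frac{L^2}{k^2}\int|\nabla\psi|^2\,\ud\Pi_k .
\]
Hence $\ee|\nabla u_k(Y_k)|^2\le L^2k^{-2}\mathcal E$ and $\Lip(u_k)\le Lk^{-1}\Lip(\psi)$. Since $\sum_{k>n}k^{-2}\le1/n$, the first sum in \eqref{decomp} is at most $\kappa L^2\mathcal E/n$.

Next, $\nabla G_k(\theta)=-\Cov_{P_\theta}(u_k,\nabla_\theta\ell(\cdot,\theta))$. By \eqref{freeass}, $|\nabla G_k(\theta)|^2\le\kappa^2\beta^2\int|\nabla u_k|^2\,\ud P_\theta$. Because $(\kappa\beta L)^2/n\le\frac12$, we obtain
\begin{equation}\label{contract}
\sum_{k>n'}\ee\int|\nabla G_k|^2\,\ud\Pi_{k-1}\le\frac{\mathcal E}2,\qquad\sum_{k>n'}\sup\Lip(G_k)^2\le\frac{\Lip(\psi)^2}2,
\end{equation}
where the supremum is over the observations.

We now prove by induction on $j\ge0$ that, for all $n'\ge n$, all samples $y$ and all $\psi$,
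\begin{equation}\label{induct}
\Var_{\Pi_{n'}}(\psi)\le\frac{2\kappa L^2}n\,\mathcal E+2^{-j}\Lip(\psi)^2\,V[\Pi_{n'}].
\end{equation}
The case $j=0$ is trivial. Assume \eqref{induct} for $j$, and apply it to each $G_k$ in the second sum of \eqref{decomp}. Using \eqref{contract} and $\ee\,V[\Pi_{k-1}]\le V[\Pi_{n'}]$, we bound that sum by
\[
\frac{\kappa L^2}n\,\mathcal E+2^{-j-1}\Lip(\psi)^2\,V[\Pi_{n'}].
\]
Adding the first sum gives \eqref{induct} for $j+1$. Letting $j\to\infty$ with $n'=n$ proves $P_n\le2\kappa L^2$.\qed

\section{Appendix}

The two lemmas below are standard. We include the proofs in the form we need.

\subsection{Wasserstein distances and gradient estimates}

\begin{lem}\label{lem:dual}
Let $1<p<\infty$, and let $(\mu_t)_{t\in[0,1]}$ be a narrowly continuous curve of probability measures on $\R^d$ with finite $p$-th moments.
\begin{itemize}
\item[\rm(a)] Suppose that, for every $\psi\in C_c^\infty(\R^d)$, the function $t\mapsto\int\psi\,\ud\mu_t$ is $C^1$, with derivative bounded in absolute value by $M\|\nabla\psi\|_{L^q(\mu_t)}$. Then $\W_p(\mu_0,\mu_1)\le M$.
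\item[\rm(b)] Suppose that $\W_p(\mu_0,\mu_t)\le Mt$. Then, for every $\psi\in C^1(\R^d)$ with bounded gradient,
\[
\limsup_{t\to0}\frac1t\Big|\int\psi\,\ud\mu_t-\int\psi\,\ud\mu_0\Big|\le M\|\nabla\psi\|_{L^q(\mu_0)} .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\varphi$ be a finite sum of products of test functions in $t\in(0,1)$ and in $\theta$. Integration by parts in $t$ gives
\[
\Big|\int_0^1\!\!\int\partial_t\varphi\,\ud\mu_t\,\ud t\Big|\le M\|\nabla\varphi\|_{L^q(\mu_t\,\ud t)} .
\]
By the Hahn--Banach theorem, there is a vector field $w$ with $\|w\|_{L^p(\mu_t\,\ud t)}\le M$ that solves $\partial_t\mu_t+\operatorname{div}(w\mu_t)=0$. By \cite[Theorem 8.3.1]{AGS}, $\W_p(\mu_0,\mu_1)\le\int_0^1\|w_t\|_{L^p(\mu_t)}\,\ud t\le M$.

(b) Let $(\theta,\theta_t)$ be an optimal coupling of $\mu_0$ and $\mu_t$. Let $\eps_t$ be the supremum of $|\nabla\psi-\nabla\psi(\theta)|$ over the segment $[\theta,\theta_t]$. Then
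\[
|\psi(\theta_t)-\psi(\theta)|\le\big(|\nabla\psi(\theta)|+\eps_t\big)|\theta_t-\theta| .
\]
The variables $\eps_t$ are bounded and tend to zero in probability. H\"older's inequality concludes the proof.
\end{proof}

\subsection{Poincar\'e inequalities on convex sets}

\begin{lem}\label{lem:convex}
Let $D$, $\omega$ and $q$ be as at the beginning of Section \ref{sec:suff}. For $\theta_0\in D$ and sufficiently small $r$, the set $E=D(\theta_0,r)$ satisfies $\omega(E)\ge c\,\omega(B(\theta_0,r))$ and
\[
\inf_a\int_E|\psi-a|^q\,\ud\omega\le Cr^q\int_E|\nabla\psi|^q\,\ud\omega\qquad\forall\,\psi\in C^1(\R^d).
\]
\end{lem}

\begin{proof}
The convex set $E$ contains a ball $B(z,\rho)$ with $\rho=c_Dr$, where $c_D\in(0,1)$ depends only on $D$. The first claim follows by doubling.

For $\theta\in E$, put
\[
t_j=\Big(1-\frac{c_D}{4\lambda}\Big)^j,\qquad z_j=\theta+t_j(z-\theta),\qquad B_j=B(z_j,t_j\rho/\lambda).
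\]
The ball $B_0$ does not depend on $\theta$. By convexity, $\lambda B_j\subset E\cap B(\theta,3t_jr)$. Since $|z_j-z_{j+1}|\le t_j\rho/(2\lambda)$, the intersection $B_j\cap B_{j+1}$ contains $B(z_{j+1},t_j\rho/(2\lambda))$. Moreover, $\psi_{B_j}\to\psi(\theta)$. By \eqref{doub} and \eqref{poin},
\[
|\psi(\theta)-\psi_{B_0}|\le\sum_j|\psi_{B_j}-\psi_{B_{j+1}}|\le Cr\sum_jt_j\Big(\fint_{\lambda B_j}|\nabla\psi|^q\,\ud\omega\Big)^{1/q}.
\]
H\"older's inequality and doubling give
\[
|\psi(\theta)-\psi_{B_0}|^q\le Cr^q\sum_j\frac{t_j}{\omega(B(\theta,3t_jr))}\int_{E\cap B(\theta,3t_jr)}|\nabla\psi|^q\,\ud\omega .
\]
Integrate over $\theta\in E$. By Fubini's theorem and doubling, the $j$-th term of the sum contributes at most $Ct_j\int_E|\nabla\psi|^q\,\ud\omega$.
\end{proof}

\end{document}
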